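\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\D}{i\partial\bar\partial}

\begin{document}

\title{Splitting and Ricci Curvature of K\"ahler--Ricci Shrinkers}
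\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complete K\"ahler--Ricci shrinker is the product of a Gaussian shrinker and a compact one as soon as its Ricci curvature is nonnegative at the critical points of the potential, or outside a compact set. Xu and Zhang obtained this splitting assuming $\Ric\ge0$ everywhere. Both statements come from a criterion with no curvature hypothesis: the splitting holds if and only if, for each $0<\tau<2\pi$, the time-$\tau$ map of $J\nabla f$ has compact fixed set. We also construct a compact K\"ahler--Ricci shrinker whose Ricci curvature is nonnegative but not positive, which answers a question of Xu and Zhang.
\end{abstract}

\tableofcontents

\section{Introduction}

Ricci shrinkers are the self-similar models for finite-time singularities of the Ricci flow. We normalize them as complete connected Riemannian manifolds $(X,g)$ with a function $f$ such that
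\[
 \Ric+\Hess f=g .
\]
When $g$ is K\"ahler for a complex structure $J$, we call $(X,g,J,f)$ a K\"ahler--Ricci shrinker. Then $\nabla f$ is real holomorphic and $J\nabla f$ is a Killing field.

It is expected that a shrinker with nonnegative Ricci curvature can be noncompact only because of a flat factor. Shi--Xu \cite[Questions 1.1 and 1.2]{SX} record two forms of this expectation; for the first see also \cite{CKM}.

\begin{question}\label{que}
\textup{(1)} Is a Ricci shrinker with $\Ric>0$ necessarily compact?

\textup{(2)} If a noncompact Ricci shrinker has $\Ric\ge0$, does its universal cover split off a nontrivial Euclidean factor whose tangent spaces are exactly the null spaces of $\Ric$?
\end{question}

Positive answers are known under stronger curvature conditions. See Munteanu--Wang \cite{MW} and Guan--Lu--Xu \cite{GLX} for nonnegative sectional curvature, Ni \cite{Ni} for nonnegative bisectional curvature, and Li--Ni \cite{LN} for nonnegative orthogonal bisectional curvature.

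For K\"ahler--Ricci shrinkers, Xu--Zhang first treated surfaces and the toric case \cite{XZ1}. They then proved that $\Ric\geq0$ on all of $X$ forces $X=\C^k\times N$ with $N$ compact \cite[Theorem 1.2]{XZ}, which settles (1) in the K\"ahler case. Shi--Xu \cite{SX} gave a second proof. Both proofs use that the rescaled pullbacks of $g$ by the soliton flow decrease, so they need the curvature hypothesis at every point.

Our main result is that the hypothesis is needed only on the critical set of $f$, or only near infinity.

\begin{theorem}\label{main}
Let $(X^n,g,J,f)$ be a K\"ahler--Ricci shrinker satisfying one of the following conditions:
\begin{enumerate}
\item[\textup{(a)}] $\Ric\ge0$ at every critical point of $f$;
\item[\textup{(b)}] $\Ric\ge0$ outside a compact set.
\end{enumerate}
Then $X$ is holomorphically isometric to the product of a Gaussian shrinker $\C^k$, $0\le k\le n$, and a compact K\"ahler--Ricci shrinker $N$.
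\end{theorem}

The critical set has finitely many components, and the Ricci eigenvalues are constant on each of them. So (a) is a condition at finitely many points. It cannot be imposed at the minimum of $f$ alone; see Remark \ref{bccd}.

\begin{corollary}\label{cor}
A K\"ahler--Ricci shrinker with $\Ric>0$ at the critical points of $f$ is compact. A K\"ahler--Ricci shrinker with $\Ric(\nabla f,\nabla f)\ge0$ near the critical set splits as in Theorem \ref{main}.
\end{corollary}

We deduce Theorem \ref{main} from a necessary and sufficient condition for the splitting. Let $\sigma_\tau$ be the flow of $J\nabla f$.

\begin{theorem}\label{period}
A K\"ahler--Ricci shrinker is holomorphically isometric to the product of a Gaussian shrinker $\C^k$, $k\geq 0$, and a compact K\"ahler--Ricci shrinker if and only if the fixed set $\Fix(\sigma_\tau)$ is compact for every $0<\tau<2\pi$.
\end{theorem}

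Like \cite{XZ}, we start from the Fano fibration $X\to Y$ of Sun--Zhang \cite{SZ}, but we study the Hilbert series of $Y$ instead of a limit metric. Its poles can occur only at times $\tau$ for which $\Fix(\sigma_\tau)$ is noncompact. Its expansion in the left half-plane counts top-degree forms on $Y$, whose weights are at least $\dim Y$ by a Bochner formula on $X$. A positivity argument shows that these two facts determine the series. This last step is a version, for real weights, of the Hilbert polynomial argument of Kobayashi--Ochiai \cite{KO}, with a test function of Beurling--Selberg type \cite{Va}. For related bounds on Fano cones, obtained from orbifold rational curves, see Li--Zhou \cite{LZo}.

Xu--Zhang also asked whether the compact factor in their theorem has positive Ricci curvature. The question is repeated in \cite{SX}. Lai--Wu \cite{LW} showed by an incomplete example that the soliton equation and $\Ric\ge0$ do not locally force the Ricci tensor to have constant rank. We show that the answer is negative.

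\begin{theorem}\label{example}
There is a smooth compact K\"ahler--Ricci shrinker $N$ such that $\Ric\ge0$ everywhere and $\Ric$ has a zero eigenvalue at some point.
\end{theorem}

Since $N$ is Fano, it is simply connected, so $\C\times N$ is a counterexample to Question \ref{que}(2) as stated. The example has large dimension and comes from an intermediate value argument. Without the K\"ahler assumption, we do not settle Question \ref{que}(1), or the mere existence of a Euclidean factor in (2).

\section{Preliminaries}

In Sections 2 and 3, $(X,g,J,f)$ is a K\"ahler--Ricci shrinker of complex dimension $n$. We write $d\mu=e^{-f}dV_g$ and $\Delta_f=\Delta-\nabla_{\nabla f}$. After adding a constant to $f$, we have the standard identities
\begin{equation}\label{iden}
 R+|\nabla f|^2=2f,\qquad \Delta_ff=2n-2f,\qquad \operatorname{div}(e^{-f}\Ric)=0 .
\end{equation}
Moreover $R\ge0$ \cite{Ch}, and $f$ is proper \cite{CZ}. The metric is real analytic in harmonic coordinates \cite{Iv}, in particular in holomorphic coordinates.

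A holomorphic function or form $\alpha$ has \emph{weight} $a\in\R$ if $\mathcal L_{\nabla f}\alpha=a\alpha$. In that case $\sigma_\tau^*\alpha=e^{ia\tau}\alpha$.

\begin{theorem}[{Sun--Zhang \cite[Theorem 3.1]{SZ}}]\label{sz}
The manifold $X$ is quasi-projective. There is a surjective projective morphism $\pi:X\to Y=\operatorname{Spec}A$ onto a normal affine variety, with $\pi_*\mathcal O_X=\mathcal O_Y$ and $-K_X$ relatively ample. The flow $\sigma_\tau$ lies in a compact torus $\T$ whose complexification acts algebraically on $X$ and $Y$, and $\pi$ is equivariant. The decomposition of $A$ by weights has the form $A=\bigoplus_{a\ge0}A_a$ with $A_0=\C$.
\end{theorem}

Put $d=\dim Y$. Fix generators $h_1,\dots,h_\ell$ of $A$ that are eigenvectors of $\T$, with weights $a_j>0$. Their common zero set in $X$ is a fibre of $\pi$, which we denote by $X_0$. It is compact, and it contains the critical set of $f$ because $\nabla f(h_j)=a_jh_j$.

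For a finitely generated graded $A$-module $M$, set
\[
 H_M(z)=\sum_a\dim M_a\,e^{-az},\qquad \re z>0,
\]
and write $H=H_A$. A graded free resolution over the polynomial ring in $\ell$ variables expresses $H_M$ as a finite exponential sum divided by $\prod_j(1-e^{-a_jz})$. Thus $H_M$ is meromorphic on $\C$, with poles only on the imaginary axis. Since $\sum_{a\le x}\dim A_a=O(x^d)$, we have $|H(\eps+i\tau)|\le H(\eps)=O(\eps^{-d})$ as $\eps\downarrow0$. Hence all poles of $H$ have order at most $d$.

Let $\mathcal K=\bigoplus_b\mathcal K_b$ be the module of regular $d$-forms on $Y_{\rm reg}$, graded by weight.

\begin{lemma}\label{duality}
We have $H^q(X,\mathcal O_X)=0$ for $q>0$. Every nonzero element of $\mathcal K$ pulls back to a nonzero holomorphic $d$-form on all of $X$, and
\begin{equation}\label{left}
 H(z)=(-1)^d\sum_b\dim\mathcal K_b\,e^{bz},\qquad \re z<0 .
\end{equation}
\end{lemma}

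\begin{proof}
Relative Kodaira vanishing gives $R\pi_*\mathcal O_X=\mathcal O_Y$, and the first assertion follows. By Kov\'acs \cite[Theorem 1]{Ko}, if $X$ is smooth and $\mathcal O_Y\to R\pi_*\mathcal O_X$ has a left inverse, then $Y$ has rational singularities. So $Y$ is Cohen--Macaulay, and elements of $\mathcal K$ extend to regular forms on a resolution $\widetilde Y\to Y$. The dominant rational map $X\dashrightarrow\widetilde Y$ is defined outside codimension two, because $\widetilde Y\to Y$ is proper. The pullbacks therefore extend to $X$.

As $A$ is normal and Cohen--Macaulay, dualizing its minimal graded free resolution into the module of $\ell$-forms on $\C^\ell$ gives a resolution of $\mathcal K$. This yields Stanley's formula $H_{\mathcal K}(z)=(-1)^dH(-z)$ \cite{St}, which is \eqref{left}.
\end{proof}

We also need some integrability, with no assumption on the curvature. The $L^2$ bound for $h$ below is also proved in \cite{LZ}.

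\begin{lemma}\label{integrable}
We have $\mu(X)<\infty$. If $0\ne h\in A_a$, then for some $q>0$,
\[
 \int_X\bigl((1+f)|h|^2+|dh|^2+|h|^{-q}\bigr)\,d\mu<\infty .
\]
\end{lemma}

\begin{proof}
Let $v\ge0$ be smooth with $\nabla f(v)\le cv$, where $c\ge0$. For a regular value $L$ of $f$, the divergence theorem and \eqref{iden} give
\[
 0\le\int_{\{f=L\}}v|\nabla f|e^{-f}\le\int_{\{f\le L\}}(c+2n-2f)v\,d\mu .
\]
Letting $L\to\infty$, we find
\[
 \int_X(1+f)v\,d\mu\le C(n,c)\int_{\{f\le 2n+c+1\}}v\,d\mu .
\]
Apply this to $v=1$, to $v=|h|^2$, and, with $c=0$, to $v=(|h|^2+\eps)^{-q/2}$. For small $q$, the function $|h|^{-q}$ is integrable on the compact set $\{f\le 2n+1\}$, so we may let $\eps\to0$. Finally $\Delta_fh=-ah$, and the Caccioppoli inequality gives $dh\in L^2(\mu)$.
\end{proof}

\section{Splitting of K\"ahler--Ricci shrinkers}

\subsection{The Hilbert series of the base}

We first locate the poles of $H$. The proof is the d\'evissage behind the localization theorem in equivariant $K$-theory \cite{Th}.

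\begin{lemma}\label{poles}
If $\Fix(\sigma_\tau)$ is compact, then $H$ is holomorphic at $i\tau$.
\end{lemma}

\begin{proof}
For a $\T^\C$-equivariant coherent algebraic sheaf $\mathcal F$ on $X$, the groups $H^q(X,\mathcal F)$ are finitely generated graded $A$-modules. Let $\chi(\mathcal F)$ be the alternating sum of their Hilbert series. It is additive in exact sequences, and $\chi(\mathcal O_X)=H$ by Lemma \ref{duality}. We prove by induction on the dimension of the support that every $\chi(\mathcal F)$ is holomorphic at $i\tau$.

The irreducible components of the support are invariant. Filtering by products of their ideals, we may assume that $\mathcal F$ is a sheaf on an invariant integral closed subvariety $Z$. If $\sigma_\tau$ is the identity on $Z$, then $Z$ is compact. The cohomology is then finite dimensional and $\chi(\mathcal F)$ is entire.

Otherwise there is a nonzero rational function $\phi$ on $Z$ which is an eigenvector of $\T$ and whose weight $c$ satisfies $e^{ic\tau}\ne1$. Indeed, finitely many eigensections of a power of $-K_X$ embed $X$ in a projective space, and one of their ratios will do. Let $\mathcal I\subset\mathcal O_Z$ be the invariant ideal sheaf of functions $u$ such that $u\phi$ is regular. Inclusion and multiplication by $\phi$ define two maps $\mathcal I\otimes\mathcal F\to\mathcal F$, which raise weights by $0$ and $c$ respectively. Both are isomorphisms on a dense open subset of $Z$. By induction,
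\[
 \chi(\mathcal F)-\chi(\mathcal I\otimes\mathcal F)
 \quad\text{and}\quad
 \chi(\mathcal F)-e^{-cz}\chi(\mathcal I\otimes\mathcal F)
\]
are holomorphic at $i\tau$. So is $(1-e^{-cz})\chi(\mathcal F)$, and the factor $1-e^{-cz}$ does not vanish there.
\end{proof}

Next we bound the exponents in \eqref{left}. For $\alpha=dh$, the following lemma is the familiar spectral gap of $\Delta_f$. Holomorphic forms on shrinkers have also been studied in \cite{HO}.

\begin{lemma}\label{bochner}
Let $\alpha\ne0$ be a holomorphic $p$-form of weight $b$ on $X$ such that $\log(1+|\alpha|^2)\in L^2(\mu)$. Then $b\ge p$, and $\alpha$ is parallel if $b=p$. In particular, $\mathcal K_b=0$ for $b<d$, and $dh$ is parallel for every $h\in A_1$.
\end{lemma}

\begin{proof}
Let $\Ric$ act on forms as a derivation. Since $\nabla^{0,1}\alpha=0$, the Ricci identity gives $\Delta\alpha=\Ric(\alpha)$ for the connection Laplacian. The soliton equation gives
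\[
 b\alpha=\mathcal L_{\nabla f}\alpha=\nabla_{\nabla f}\alpha+p\alpha-\Ric(\alpha).
\]
The curvature terms cancel, and $\Delta_f\alpha=(p-b)\alpha$. For $w=|\alpha|^2$ we obtain
\[
 \Delta_fw=2|\nabla\alpha|^2+2(p-b)w,\qquad |\nabla w|^2=2|\partial w|^2\le2w|\nabla\alpha|^2 .
\]
Suppose $b\le p$. Then $u=\log(1+w)$ satisfies
\begin{equation}\label{sub}
 \Delta_fu\ge\frac{2|\nabla\alpha|^2}{(1+w)^2}+\frac{2(p-b)w}{1+w}\ge0 .
\end{equation}
Hence $\int\eta^2|\nabla u|^2d\mu\le4\int u^2|\nabla\eta|^2d\mu$ for every cutoff function $\eta$. As $g$ is complete and $u\in L^2(\mu)$, the function $u$ is constant. Now \eqref{sub} gives $b=p$ and $\nabla\alpha=0$.

By Lemma \ref{integrable}, this applies to $\alpha=dh$. A nonzero element of $\mathcal K_b$ is holomorphic on $X$ by Lemma \ref{duality}. Number the generators so that $h_1,\dots,h_d$ are algebraically independent. The element can then be written as $\alpha=(h'/h'')\,dh_1\wedge\dots\wedge dh_d$ with $h',h''\in A$ homogeneous. Thus
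\[
 \log(1+|\alpha|^2)\le C\Bigl(1+\log^+|h'|+\log^+|h''|^{-1}+\sum_j\log^+|dh_j|\Bigr),
\]
and the right side lies in $L^2(\mu)$ by Lemma \ref{integrable}.
\end{proof}

\begin{proposition}\label{series}
If $d\ge1$ and $H$ has no pole at $i\tau$ for $0<\tau<2\pi$, then $H(z)=(1-e^{-z})^{-d}$.
\end{proposition}

\begin{proof}
For real $x$, the binomial theorem and partial fractions give
\[
 k(x):=\int_0^{2\pi}(1-e^{-i\tau})^de^{-ix\tau}\,d\tau
 =\frac{d!\,(1-e^{-2\pi ix})}{i\,x(x+1)\cdots(x+d)} ,
\]
where the singularities are removable. Therefore
\[
 \im k(x)=-\frac{2\,d!\,\sin^2\pi x}{x(x+1)\cdots(x+d)} .
\]
This function vanishes exactly at the integers. Moreover, $\im k(a)\le0$ for $a\ge0$, and $(-1)^d\im k(-b)\ge0$ for $b\ge d$.

For real $\eps$, set
\[
 I(\eps)=\im\int_0^{2\pi}(1-e^{-i\tau})^dH(\eps+i\tau)\,d\tau .
\]
The poles of $H$ at $0$ and $2\pi i$ have order at most $d$, and there are none in between. So the integrand is uniformly bounded for small $|\eps|$, and $I$ is continuous at $0$. Integrating the two expansions of $H$ term by term and using Lemma \ref{bochner}, we get for $\eps>0$
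\begin{align*}
 I(\eps)&=\sum_{a\ge0}\dim A_a\,e^{-\eps a}\im k(a)\le0,\\
 I(-\eps)&=\sum_{b\ge d}\dim\mathcal K_b\,e^{-\eps b}(-1)^d\im k(-b)\ge0 .
\end{align*}
Hence $I(0)=0$. The terms within each sum have the same sign, so letting $\eps\to0$ shows that every term vanishes. Thus all weights of $A$ and $\mathcal K$ are integers.

It follows that $G(z)=(1-e^{-z})^dH(z)$ is $2\pi i$-periodic and entire. It tends to $1$ as $\re z\to+\infty$. It stays bounded as $\re z\to-\infty$, because only $b\ge d$ occurs in \eqref{left}. By Liouville's theorem, $G\equiv1$.
\end{proof}

\subsection{Proofs of Theorems \ref{period} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{period}]
On a Gaussian factor, $\sigma_\tau$ is multiplication by $e^{i\tau}$. So the condition is necessary.

Conversely, assume the condition. If $d=0$, then $X$ is compact. If $d\ge1$, Lemma \ref{poles} and Proposition \ref{series} give $H=(1-e^{-z})^{-d}$, and hence $\dim A_1=d$. By Lemma \ref{bochner}, the elements of $A_1$ have parallel differentials. Choose a basis $z_1,\dots,z_d$ of $A_1$ whose real and imaginary parts have orthonormal gradients. The flows of these parallel vector fields give a holomorphic isometry
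\[
 X\cong\C^d\times N,\qquad N=\{z_1=\dots=z_d=0\}.
\]
The polynomial subring $\C[z_1,\dots,z_d]$ has the same Hilbert series as $A$, so it equals $A$. Thus $N=X_0$ is compact. Finally, $\nabla f(z_j)=z_j$ gives $f=|z|^2/2+f_N$, and $(N,f_N)$ is a shrinker.
\end{proof}

The next lemma translates Theorem \ref{period} into a statement about curvature.

\begin{lemma}\label{fixed}
Suppose that $X$ does not split as in Theorem \ref{period}. Then there are a connected complex submanifold $Z\not\subset X_0$ and a critical point $p\in Z$ of $f$ with the following properties: the Ricci endomorphism of $X$ preserves $TZ$, and its restriction to $T_pZ$ is invertible and has a negative eigenvalue.
\end{lemma}

\begin{proof}
For some $0<\tau<2\pi$, the set $\Fix(\sigma_\tau)$ has a component $Z\not\subset X_0$. It is a closed, totally geodesic complex submanifold with $TZ=\ker(d\sigma_\tau-1)$. Since $\sigma_\tau$ preserves $g$ and $f$, the Ricci endomorphism preserves $TZ$ and $\nabla f$ is tangent to $Z$. By properness, $f|_Z$ has a minimum point $p$, which is then a critical point of $f$.

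On an eigenspace of $\Hess f(p)$ with eigenvalue $\lambda$, the map $d\sigma_\tau$ is multiplication by $e^{i\lambda\tau}$. The eigenvalues on $T_pZ$ therefore lie in $(2\pi/\tau)\mathbb Z_{\ge0}$. They are not all zero. Otherwise the Killing field $J\nabla f|_Z$ and its derivative would vanish at $p$, so the field would vanish on $Z$, forcing $Z\subset X_0$. Since $2\pi/\tau>1$, the Ricci eigenvalues $1-\lambda$ on $T_pZ$ are all nonzero, and one of them is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (a) is immediate from Lemma \ref{fixed}.

In case (b) we may assume that $X$ is noncompact. We integrate a Hessian against the divergence-free tensor $e^{-f}\Ric$, a device used in \cite{SX} and going back to \cite{GLX}. Put $\rho=\sum_j|h_j|^2$, and choose $c$ such that $\Ric\ge0$ on $\{\rho\ge c\}$. Let $\theta$ be a smooth convex function that vanishes on $(-\infty,c]$ and has $0<\theta'\le1$ on $(c,\infty)$. Set $\psi=\theta(\rho)$. Since $\Ric$ is $J$-invariant, $\langle\Ric,\Hess h_j\rangle=0$. Hence
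\begin{equation}\label{psi}
 \langle\Ric,\Hess\psi\rangle
 =\theta''\Ric(\nabla\rho,\nabla\rho)+2\theta'\sum_j\Ric(\nabla h_j,\nabla\bar h_j)\ge0 .
\end{equation}
Let $\eta_L=\eta(f/L)$, where $\eta\geq0$ is a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\{\rho\ge c\}$ we have $|\Ric|\le R\le2f$, so $|\Ric||\nabla\eta_L|\le C\sqrt f$. By \eqref{iden} and Lemma \ref{integrable},
\[
 \int_X\eta_L\langle\Ric,\Hess\psi\rangle\,d\mu
 =-\int_X\Ric(\nabla\eta_L,\nabla\psi)\,d\mu
 \le C\sum_j\int_{\{f\ge L\}}\sqrt f\,|h_j||dh_j|\,d\mu\longrightarrow0 .
\]
Thus \eqref{psi} vanishes identically. The gradients of $\re h_j$ and $\im h_j$ therefore lie in $\ker\Ric$ on the nonempty open set $\{\rho>c\}$. By analyticity, they do so on all of $X$.

Suppose that $X$ does not split, and take $Z$ and $p$ from Lemma \ref{fixed}. As $\Ric$ is self-adjoint and preserves $TZ$, the components of these gradients tangent to $Z$ also lie in $\ker\Ric$. They must vanish near $p$. Each holomorphic function $h_j|_Z$ is then constant, equal to $h_j(p)=0$. This contradicts $Z\not\subset X_0$.
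\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A nontrivial Gaussian factor gives a zero Ricci eigenvalue at every point, so the first assertion follows from Theorem \ref{main}. For the second, let $v$ be a unit eigenvector of $\Hess f$ at a critical point, with eigenvalue $\lambda$. At $\exp(sv)$ we have $\Ric(\nabla f,\nabla f)=(1-\lambda)\lambda^2s^2+O(s^3)$. Hence $\lambda\le1$, which is condition (a).
\end{proof}

\begin{remark}\label{bccd}
The shrinker of \cite{BCCD} on the blowup of $\C\times\PP^1$ at a point does not split, yet it has $\Ric>0$ at the minimum of $f$. Its moment polyhedron is $\{y_1,y_2\ge0,\ |y_1-y_2|\le1\}$, and $f$ is the affine function of $y$ for which $e^{-f}dy$ has barycentre $(1,1)$. So $f=c(y_1+y_2)+\mathrm{const}$, where $c>0$ and $2/c-1/(e^c-1)=2$. This forces $c<1$, and $\Ric=(1-c)g$ at $y=0$.
\end{remark}

\section{A compact shrinker with degenerate Ricci curvature}

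We construct a continuous family of compact shrinkers along which the largest eigenvalue of $\Hess f$ crosses $1$. The parameter is a modulus of a family of K\"ahler--Einstein fourfolds.

We use the following conventions. Let a compact group act holomorphically on a Fano manifold, preserving a K\"ahler form $\omega\in2\pi c_1$. An element $\zeta$ of its Lie algebra induces a Killing field, which we write as $JV_\zeta$. Let $\Omega$ be a volume form whose Ricci form is $\omega$, and define the moment map $u$ by
\[
 \mathcal L_{V_\zeta}\Omega=-2u_\zeta\Omega .
\]
Then $\nabla u_\zeta=V_\zeta$ and $\int u_\zeta\Omega=0$. Replacing $\omega$ by $\omega+\D\varphi$ replaces $\Omega$ by $e^{-\varphi}\Omega$ and $u_\zeta$ by $u_\zeta+\frac12V_\zeta\varphi$. For a torus, the moment polytope and the Duistermaat--Heckman measure do not depend on $\omega$.

If $\Ric(\omega)=\omega$, then $\Delta u_\zeta=-2u_\zeta$. If in addition the group is a maximal compact torus of automorphisms, then the $u_\zeta$ are the only invariant solutions of this equation, by Matsushima's theorem. In that case the invariant K\"ahler--Einstein metric is unique up to automorphisms commuting with the torus \cite{BM}.

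\subsection{A family of K\"ahler--Einstein fourfolds}

Let $x_0,\dots,x_3$ and $y_0,\dots,y_3$ be coordinates on $\PP^3\times\PP^3$, and put $z_j=x_jy_j$. For $t^4\ne1$, define
\begin{equation}\label{Bt}
 B_t=\{z_0+z_1=t(z_2-z_3),\quad z_2+z_3=t(z_0-z_1)\}.
\end{equation}
This is a flat family of complete intersections with $-K=\mathcal O(2,2)$. From now on $\T$ denotes the diagonal torus of $PU(4)$, acting in the standard way on $x$ and dually on $y$, and $\ft$ is its Lie algebra. Its fixed points on $B_t$ are the twelve points $(e_j,e_k)$, $j\ne k$. Its moment polytope $Q$ has twelve vertices, which are twice the roots of $A_3$.

\begin{lemma}\label{KE}
For $t\ne0$, the variety $B_t$ is smooth and K\"ahler--Einstein, $\T$ is a maximal compact torus in $\Aut(B_t)$, and the Duistermaat--Heckman measure is invariant under $u\mapsto-u$.
\end{lemma}

\begin{proof}
Use $\alpha=z_0-z_1$ and $\beta=z_2-z_3$ as coordinates on the plane in $\C^4$ defined by \eqref{Bt}. There
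\[
 2(z_0,z_1,z_2,z_3)=(\alpha+t\beta,\,-\alpha+t\beta,\,\beta+t\alpha,\,-\beta+t\alpha),
\]
so any two of the $z_j$ are linearly independent. Thus a nontrivial combination $\sum c_jz_j$ of the two equations has at most one zero coefficient. Its differential can vanish only at a point $(e_j,e_j)$, which is not on $B_t$. So $B_t$ is smooth.

The action has complexity one, with rational quotient $[\alpha:\beta]\in\PP^1$. S\"u\ss{} \cite[Theorem 1.1]{Su} proved that such a Fano manifold is K\"ahler--Einstein if a finite group of automorphisms normalizes the torus, fixes no nonzero character, and has no common fixed point on $\PP^1$. The exchange $x\leftrightarrow y$ acts by $-1$ on characters, which also gives the symmetry of the measure. Signed permutations of the coordinates induce $z\mapsto(z_1,z_0,-z_3,-z_2)$ and $z\mapsto(z_2,z_3,z_0,z_1)$. They preserve $B_t$ and send $[\alpha:\beta]$ to $[-\alpha:\beta]$ and $[\beta:\alpha]$, so they have no common fixed point. Hence the criterion applies.

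If $\T$ were not maximal, $B_t$ would be toric. It has Picard number two by the Lefschetz theorem, so its polytope would be a simple $4$-polytope with six facets. Such a polytope has at most nine vertices, whereas $B_t$ has Euler characteristic twelve.
\end{proof}

The fibre $B_0=\{z_0+z_1=z_2+z_3=0\}$ is a normal toric Fano variety. Let a four-dimensional torus $\widehat\T$ act on $x_0,\dots,x_3$ with weights
\[
 (1,0,1,1),\quad(-1,0,1,1),\quad(0,1,-1,-1),\quad(0,-1,-1,-1),
\]
and on $y_j$ with the weight of $x_j$ with its first three entries negated. The first three circles generate $\T$. By adjunction, the moment polytope $P$ of $\widehat\T$ has the twelve vertices
\begin{equation}\label{vertices}
 (\pm2,\pm2,\pm4,0),\qquad(\pm4,0,0,4),\qquad(0,\pm4,0,-4).
\end{equation}
Its barycentre is $0$ by symmetry. So $B_0$ has a weak K\"ahler--Einstein metric \cite{BB} and is K-polystable \cite{Be}.

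The group $SU(2)\times SU(2)$ also acts on $B_0$, through the index pairs $\{0,1\}$ and $\{2,3\}$. Its diagonal circles are the first two circles of $\widehat\T$. The singular set of $B_0$ consists of the points where $x$ and $y$ both lie on the line $\overline{e_0e_1}$, or both on the line $\overline{e_2e_3}$.

\begin{proposition}\label{nonconstant}
There are integral vectors $\zeta,\eta\in\ft$ such that
\[
 M(t)=\max_{B_t}\,\langle V_\zeta,V_\eta\rangle,
\]
computed in a $\T$-invariant K\"ahler--Einstein metric, is not constant on $0<t<1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit as $t\to0$.} Take $t_k\downarrow0$. For a suitable fixed $r$, embed $B_{t_k}$ by an orthonormal basis of $H^0(-rK)$ consisting of eigenvectors of $\T$. The weights do not depend on $k$. By Donaldson--Sun \cite{DS}, a subsequence of the images converges to a normal Fano variety $W$, which is also the Gromov--Hausdorff limit. The metrics converge smoothly over $W_{\rm reg}$ to a weak K\"ahler--Einstein metric, and the bases converge to a basis of $H^0(W,-rK_W)$. So $\T$ acts isometrically on $W$, with moment polytope $Q$.

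All fibres of \eqref{Bt} are K-polystable, so $W\cong B_0$ by Li--Wang--Xu \cite[Theorem 1.1(iii)]{LWX}. The isometry group of $W$ contains a maximal compact subgroup of $\Aut^0(W)$ \cite{CDS}. By the conjugacy of maximal compact subgroups and of maximal tori, we can choose the identification $W=B_0$ so that the metric is invariant under $SU(2)\times SU(2)$ and $\widehat\T$, and so that $\T$ acts through $\widehat\T$.

We obtain a linear map $\R^4\to\ft^*$ sending $P$ onto $Q$. Both polytopes have twelve vertices, so the map is bijective on vertices. The vertex set of $Q$ is stable under $-1$, and so is the set of the first eight vertices in \eqref{vertices}. The images of the other four are therefore stable under $-1$. So the kernel contains $(0,0,0,8)$ or one of $(4,\pm4,0,0)$. The latter two are differences of vertices, hence the kernel is the fourth axis.

The map thus induces an automorphism of the root system $A_3$, that is, a permutation of the indices up to sign. Consequently there are $\zeta',\zeta''\in\ft$ that act on $W$ as the generators of the first two circles of $\widehat\T$, and on $B_t$ as $\operatorname{diag}(1,-1,0,0)$ and $\operatorname{diag}(0,0,1,-1)$ after relabelling the indices. Write $V'=V_{\zeta'}$ and $V''=V_{\zeta''}$.

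\emph{Step 2: for every $s$,}
\begin{equation}\label{eight}
 \sup_{W_{\rm reg}}\bigl(|V'|^2-s^2|V''|^2\bigr)\ge8 .
\end{equation}
On the open orbit, the metric is $2\D\psi$ for a smooth convex function $\psi$ on $\R^4$ that differs from the support function of $P$ by a bounded amount \cite{BB}. Here the moment map is $d\psi\in P$, and $V''$ acts by translation in the direction $\zeta''$. Choose $\nu$ in the interior of the normal cone of $P$ at $p_0=(4,0,0,4)$. Convexity gives
\[
 \langle d\psi(v),v\rangle\ge\psi(v)-\psi(0)\ge\langle p_0,v\rangle-C .
\]
Hence $d\psi(L\nu+\tau\zeta'')\to p_0$ as $L\to\infty$, uniformly in $\tau\in[0,1]$. The $\tau$-derivative of $u_{\zeta''}$ along this segment is $|V''|^2$. We therefore find regular points at which $|V''|\to0$ and $u_{\zeta'}\to4$.

In the first $\mathfrak{su}(2)$, choose $\zeta_1,\zeta_2$ conjugate to $\zeta'$ with $[\zeta_1,\zeta_2]=2\zeta'$. Equivariance of the moment map gives
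\[
 |V_{\zeta_1}||V_{\zeta_2}|\ge|\omega(V_{\zeta_1},V_{\zeta_2})|=2|u_{\zeta'}| .
\]
Moving our points by suitable elements of the first $SU(2)$, we obtain $|V'|^2\ge8-o(1)$. This does not change $|V''|$, and \eqref{eight} follows.

\emph{Step 3: conclusion.} Suppose that for every integer $s$, the number
\[
 M_s=\max_{B_t}\,\langle V_{\zeta'+s\zeta''},V_{\zeta'-s\zeta''}\rangle=\max_{B_t}\bigl(|V'|^2-s^2|V''|^2\bigr)
\]
is independent of $t\in(0,1)$. Then $M_s\ge8$, by \eqref{eight} and smooth convergence. Letting $s\to\infty$ with $k$ fixed, we find $p_k\in B_{t_k}$ with $V''(p_k)=0$ and $|V'(p_k)|^2\ge8$.

Use the relabelled indices on $B_{t_k}$. At a zero $(x,y)$ of $V''$, each of $x$ and $y$ lies on $\overline{e_0e_1}$ or equals $e_2$ or $e_3$. If neither lies on the line, the point is fixed by $\T$. If both do, then $z_2=z_3=0$, hence $z_0=z_1=0$, and the point is again fixed by $\T$. So at $p_k$ exactly one of them lies on the line, which means $u_{\zeta''}(p_k)=\pm2$.

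At a zero of $V''$, the value of $u_{\zeta''}$ is determined by the weight of $\zeta''$ on the corresponding line in the ambient representation. A subsequence of $p_k$ thus converges to a point $p\in W$ that is fixed by $\zeta''$ and has $u_{\zeta''}(p)=\pm2$. Such a point of $B_0$ lies on one of the four lines $\overline{e_0e_1}\times\{e_j\}$ and $\{e_j\}\times\overline{e_0e_1}$, $j=2,3$. These lines lie in $W_{\rm reg}$, so $|V'(p)|^2\ge8$.

On the other hand, each of these lines is an orbit of the first $SU(2)$ and has area $4\pi$. It is therefore a unit sphere, which $\zeta'$ rotates with angular speed $2$. So $|V'(p)|^2\le4$, a contradiction.
\end{proof}

\subsection{Weighted solitons on \texorpdfstring{$\PP^1\times B_t$}{P1 x Bt}}

Fix $\zeta,\eta$ as in Proposition \ref{nonconstant}, and fix $t_*\in(0,1)$ such that $M$ is not constant on any neighbourhood of $t_*$. Let $F_t=\PP^1\times B_t$, with the maximal torus $S^1\times\T$. Write $\fs=\R e\oplus\ft$ for its Lie algebra, where $e$ generates the standard rotation of $\PP^1$. For $t$ near $t_*$, we identify the $F_t$ equivariantly as smooth manifolds. Let $D\subset\fs^*$ be a closed ball about $0$ containing the moment polytope in its interior.

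\begin{lemma}\label{ift}
For $(t,w)$ near $(t_*,0)$ in $\R\times C^5(D)$, with $w$ smooth, there are an invariant K\"ahler form $\omega=\omega_{t,w}\in2\pi c_1(F_t)$, a volume form $\Omega$ with Ricci form $\omega$, and a vector $\gamma=\gamma_{t,w}\in\fs$ such that
\begin{equation}\label{weighted}
 \log\frac{\omega^5}{\Omega}+w(u)-u_\gamma=0 .
\end{equation}
The pair $(\omega,\gamma)\in C^2\times\fs$ is continuous in $(t,w)$ and differentiable in $w$. If $w$ is even, then $\gamma=0$.
\end{lemma}

\begin{proof}
Choose a smooth family of invariant reference pairs $(\omega_t,\Omega_t)$ with $\Omega_{t_*}=\omega_{t_*}^5$, and substitute $(\omega_t+\D\varphi,e^{-\varphi}\Omega_t)$ in \eqref{weighted}. Here $\varphi\in C^{4,\alpha}$ is invariant and $L^2$-orthogonal to the components of the moment map of $\omega_{t_*}$. The left side is a $C^1$ map into the invariant $C^{2,\alpha}$ functions. Its linearization in $(\varphi,\gamma)$ at the K\"ahler--Einstein metric is
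\[
 (\varphi,\gamma)\longmapsto\tfrac12\Delta\varphi+\varphi-u_\gamma .
\]
This is an isomorphism because the torus is maximal. The implicit function theorem and elliptic regularity give the solutions.

If $w$ is even, the symmetry of the Duistermaat--Heckman measure gives
\[
 0=\int u_\gamma\Omega=\int u_\gamma e^{w(u)-u_\gamma}\omega^5=-\int u_\gamma\sinh(u_\gamma)\,e^{w(u)}\omega^5 .
\]
Hence $\gamma=0$.
\end{proof}

In particular, $\omega_{t,0}$ is K\"ahler--Einstein. By uniqueness, it is the product of a unit sphere and an invariant K\"ahler--Einstein metric on $B_t$. Fix $\delta>0$ such that $\delta\Hess u_\zeta\le\frac12g$ in these metrics for all $t$ near $t_*$. Put
\[
 w_\eps(u)=-\eps(u_e-u_\eta)^2 .
\]
Let $\Lambda(t,\eps)$ be the maximum over $F_t$ of the largest eigenvalue of $\Hess u_{e+\delta\zeta}$, in the metric $\omega_{t,w_\eps}$.

\begin{lemma}\label{expansion}
For fixed $t$ near $t_*$, we have $\Lambda(t,\eps)=1+\eps\delta M(t)+o(\eps)$ as $\eps\downarrow0$.
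\end{lemma}

\begin{proof}
At $\eps=0$, the function $v=u_e$ is the height function of the unit sphere. The eigenvalues are $-v$ in the direction of $\PP^1$ and at most $\frac12$ in the directions of $B_t$. So the maximum is $1$, and it is attained exactly on the divisor $E=\{v=-1\}$. Near $E$ the top eigenvalue is simple over $\C$. It therefore equals $-v+\eps\dot\lambda+o(\eps)$ uniformly, with $\dot\lambda$ continuous, and
\[
 \Lambda(t,\eps)=1+\eps\max_E\dot\lambda+o(\eps).
\]

Let $\dot\varphi$ be the $\eps$-derivative of the K\"ahler potential. Since $w_\eps$ is even, differentiating \eqref{weighted} gives
\[
 (\tfrac12\Delta+1)\dot\varphi=v^2-2vu_\eta+u_\eta^2 .
\]
As $(\frac12\Delta+1)(vu_\eta)=-vu_\eta$, separation of variables gives $\dot\varphi=2vu_\eta+\varphi_1+\varphi_2$, where $\varphi_1$ is a function on $\PP^1$ and $\varphi_2$ is a function on $B_t$.

Let $z$ be the affine coordinate on $\PP^1$ that vanishes on $E$ and has weight one for $V_e$. Since $\frac12\Delta v=1$ on $E$, we have there
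\[
 \frac{d}{d\eps}\Big|_{\eps=0}\log g_{z\bar z}=\tfrac12\Delta_{\PP^1}\dot\varphi=2u_\eta+\mathrm{const}.
\]
By $S^1$-invariance, $\partial_z$ is an eigenvector along $E$ of $\Hess u_{e+\delta\zeta}=\frac12\mathcal L_{V_e+\delta V_\zeta}g$, for every $\eps$. Its eigenvalue is $1+\frac\delta2V_\zeta\log g_{z\bar z}$. Hence $\dot\lambda=\delta\langle V_\zeta,V_\eta\rangle$ on $E\cong B_t$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}

Solutions of \eqref{weighted} yield shrinkers on fibre bundles, by a construction due to Koiso \cite{Koi}, Podest\`a--Spiro \cite{PS} and, in this generality, Apostolov--Jubert--Lahdili \cite{AJL}. We recall it in order to compute the Hessian.

Let $(Z_j,\omega_j)$ be finitely many Fano manifolds of dimensions $m_j$, with $\Ric(\omega_j)=\omega_j$ and with $-K_{Z_j}$ divisible by a positive integer $I$. Let $q_j\in\fs$ be integral, and put $\kappa_j=q_j/I$. Assume that $1+u_{\kappa_j}>0$ on $D$, and set
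\[
 p(u)=\prod_j(1+u_{\kappa_j})^{m_j}.
\]

\begin{lemma}\label{bundle}
Let $\xi_0\in\fs$, and let $(\omega,\Omega,\gamma)$ solve \eqref{weighted} on $F_t$ with $w(u)=\log p(u)-u_{\xi_0}$. Put $\xi=\xi_0+\gamma$. Then a holomorphic $F_t$-bundle $N_t$ over $\prod_jZ_j$ carries a K\"ahler--Ricci shrinker with potential $f=u_\xi$. The eigenvalues of $\Hess f$ are those of $\Hess u_\xi$ on $(F_t,\omega)$, together with
\begin{equation}\label{horizontal}
 \frac{\langle V_\xi,V_{\kappa_j}\rangle}{2(1+u_{\kappa_j})}.
\end{equation}
\end{lemma}

\begin{proof}
Choose Hermitian $I$-th roots of the $-K_{Z_j}$, with local weights $\psi_j/I$ satisfying $\D\psi_j=\omega_j$. Let $N_t$ be the bundle associated with these line bundles through the one-parameter subgroups $q_j$. In a local holomorphic trivialization, consider the map $\Theta=\exp(\frac12\sum_j\psi_jV_{\kappa_j})$ from $N_t$ to $F_t$. A change of trivialization changes $\Theta$ only by the action of the compact torus. So invariant functions on $F_t$ define functions on $N_t$, and
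\[
 \Omega_N=\Theta^*\Omega\wedge\prod_j\omega_j^{m_j}
\]
is a global volume form. Let $\omega_N$ be its Ricci form. Computing at a point where $\psi_j=d\psi_j=0$, and using the definition of $u$, we find
\begin{equation}\label{omegaN}
 \omega_N=\omega+\sum_j(1+u_{\kappa_j})\,\omega_j
\end{equation}
with respect to the splitting given by the Chern connections. Thus $\omega_N$ is K\"ahler. By \eqref{weighted}, its volume form is a constant multiple of
\[
 p(u)e^{-w(u)+u_\gamma}\Omega_N=e^{u_\xi}\Omega_N .
\]
Hence $\Ric(\omega_N)+\D u_\xi=\omega_N$. The gradient of $u_\xi$ is the vertical holomorphic field $V_\xi$, whose flow preserves the splitting. The eigenvalues of $\Hess f=\frac12\mathcal L_{V_\xi}g_N$ can now be read off from \eqref{omegaN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Choose $t_1,t_2$ near $t_*$ with $M(t_1)<M(t_2)$. By Lemma \ref{expansion}, we can fix a small $\eps>0$, and then $c>0$, such that
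\begin{equation}\label{cross}
 c\,\Lambda(t_1,\eps)<1<c\,\Lambda(t_2,\eps).
\end{equation}
Put $\xi_0=c(e+\delta\zeta)$. We claim that the data in Lemma \ref{bundle} can be chosen for all large $I$, with the $q_j$ independent of $I$, so that
\begin{equation}\label{approx}
 w^{I}:=\log p-u_{\xi_0}\longrightarrow w_\eps\quad\text{in }C^5(D).
\end{equation}
Indeed, $u_{\xi_0}+w_\eps$ is a finite sum of terms $au_q-bu_q^2$ with $q\in\fs$ integral, $a\in\R$ and $b\ge0$. For each term, take two Fermat hypersurfaces of dimensions
\[
 m_\pm=\bigl\lfloor bI^2+(|a|+2)I\pm aI/2\bigr\rfloor
\]
and degrees $m_\pm+2-I$, and attach to them the vectors $\pm q$. They have $-K=\mathcal O(I)$, and every Fano Fermat hypersurface is K\"ahler--Einstein \cite{Ti,AGP}. By Taylor expansion,
\[
 m_+\log(1+u_q/I)+m_-\log(1-u_q/I)\longrightarrow au_q-bu_q^2
\]
smoothly on $D$. This proves \eqref{approx}.

For large $I$, Lemmas \ref{ift} and \ref{bundle} give compact shrinkers $N_t$ for all $t$ between $t_1$ and $t_2$. Let $\lambda_I(t)$ be the maximum over $N_t$ of the largest eigenvalue of $\Hess f$. By the same lemmas, $\lambda_I$ is continuous in $t$.

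As $I\to\infty$, we have $\omega_{t,w^I}\to\omega_{t,w_\eps}$ in $C^2$ and $\gamma_{t,w^I}\to0$. The eigenvalues \eqref{horizontal} tend to $0$ because $\kappa_j\to0$. Therefore $\lambda_I(t_k)\to c\,\Lambda(t_k,\eps)$ for $k=1,2$. By \eqref{cross}, we can fix $I$ with $\lambda_I(t_1)<1<\lambda_I(t_2)$. Then $\lambda_I(t)=1$ for some intermediate $t$. On this $N_t$, the tensor $\Ric=g-\Hess f$ is nonnegative and has a zero eigenvalue at some point.
\end{proof}

\end{document}
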